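\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Rec}[equation]{Recollection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\GrMod}{GrMod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\sVec}{sVec}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
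\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\AB}{\bar{\cA}_{\cB}}
\newcommand{\EB}{E_{\cB}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\MT}{\Mod\text{-}\cT^c}
\newcommand{\xto}[1]{\xrightarrow{#1}}

\begin{document}

\title[Residue fields of finite chromatic height]{Deligne's theorem for residue fields\\ of finite chromatic height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, at odd primes, a point of finite chromatic height in a tensor-triangulated category with a model has a Morava $K$-theory as soon as it has a semisimple residue field of moderate growth over an algebraically closed field. The obstruction to Deligne's theorem given by the Verlinde category thus disappears at finite height. The proof rests on the fact that every homological residue field of finite positive height is unramified.
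\end{abstract}

\subjclass[2020]{18G80; 18M20, 55P42}
\keywords{Tensor-triangular geometry, homological residue field, Morava $K$-theory, Verlinde category}

\maketitle

\section{Introduction}

Tensor-triangular geometry has an abstract residue field at every point, but it is rarely clear what that field is. Each homological prime~$\cB$ of a big tt-category~$\cT$ comes with a homological tensor functor $\cT\to\AB$ to an abelian category~\cite{BKS,Bal20a,Bal20b}. Balmer and Cameron~\cite{BC} compute $\AB$ whenever $\cB$ is detected by a functor $\cT\to\cF$ to a tt-field. Their answer is most explicit for semisimple~$\cF$. In their semisimple examples, which are ordinary residue fields and Morava $K$-theories, $\cF$ consists of graded vector spaces. One would like to know whether other semisimple fields are ever needed.

In characteristic zero, Deligne~\cite{Del} proved that every symmetric tensor category of moderate growth maps to super vector spaces. So no other field of moderate growth is needed there. In characteristic $p\ge5$ his theorem fails, because of the Verlinde category~$\Ver_p$. This semisimple category has no tensor functor to super vector spaces, and it is a residue field of its own derived category.

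The characteristic is not the only invariant of a point, however. If $\cT$ has a model then $\cB$ lies over a point of the stable homotopy category, and so has a \emph{chromatic height}~$n$. Points of height $0<n<\infty$ have residue characteristic~$p$. Our main result is that their semisimple residue fields nonetheless behave as in characteristic zero. All tensor categories below are over algebraically closed fields.

\begin{Thm*}[Theorem~\ref{thm:main}]
Let $\cT$ be a big tt-category with a model and let $\cB$ be a homological prime of height $0<n<\infty$ at an odd prime~$p$. Suppose that $\cB$ is detected by a symmetric monoidal homological functor to a tensor category of moderate growth which is semisimple, or merely Frobenius exact. Then $\cB$ is detected by a Morava $K$-theory, that is, by a tt-functor
\[
\cT\longrightarrow k[u^{\pm1}]\text{-}\GrMod
\]
where $k$ is a field and $u$ has degree two.
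\end{Thm*}

The hypothesis is also necessary, so this is a criterion for a point to have a Morava $K$-theory. When it holds, the results of~\cite{BC} describe $\AB$ as they do for spectra; see Corollary~\ref{cor:BC}. At infinite height the theorem is false (Example~\ref{exa:infinite}).

Residue fields in graded vector spaces were constructed for rational commutative ring spectra by Mathew~\cite{Mat} under a noetherian hypothesis, and by Barthel, Hyslop and Ramzi~\cite{BHR} in general. The latter also show that tt-residue fields need not exist. Hyslop~\cite{Hys} applies Deligne's method to rational categories of moderate growth. In positive height, Morava $K$-theories for commutative ring spectra come from the chromatic Nullstellensatz of Burklund, Schlank and Yuan~\cite{BSY}. That concerns categories generated by their unit, an assumption we do not make.

Coulembier, Etingof and Ostrik~\cite{CEO} reduce our problem to functors with values in~$\Ver_p$. One might hope to exclude those by passing to characteristic zero. But a simple object of~$\Ver_p$ may occur only as a summand in the image of a torsion object of~$\cT$, which rationalization kills. We work instead to first order in~$p$. This is made possible by our second result, which needs no hypothesis on the residue field and holds at all primes.

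\begin{Thm*}[Theorem~\ref{thm:unramified}]
Let $\cT$ be a big tt-category with a model and let $\cB$ be any homological prime of height $0<n<\infty$ at~$p$. Then $p\colon\unit\to\unit$ is not a composite of two morphisms that vanish in~$\AB$. Consequently the image of the mod~$p$ Moore object in~$\AB$ is a non-split extension.
\end{Thm*}

In the language of local rings, $p$ does not lie in the square of the maximal ideal. This provides a Bockstein operation on the residue field. We use it to lift to~$\bbZ/p^2$ the action of the cyclic group~$C_p$ on the homology of a $p$-th tensor power, and the Jordan blocks found in~$\Ver_p$ admit no such lift. Several ingredients have precedents. Extended powers multiply Adams filtration in Bruner's work~\cite{BMMS}. Power operations obstruct torsion and ramification in $K(n)$-local ring spectra in~\cite{MNN,Dev}. Fusion categories that lift to characteristic zero are compared with Deligne's theorem in~\cite[\S\,2]{Ost}, following Etingof and Gelaki.

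We do not prove that every point of finite height and moderate growth has a residue field. Nor do we exclude non-semisimple tt-fields or the higher Verlinde categories at finite height. See Remark~\ref{rem:open}.

\smallbreak
Notation is fixed in Section~\ref{sec:background}. The second theorem is proved in Section~\ref{sec:unramified} and the first one in Sections~\ref{sec:Bockstein} and~\ref{sec:Morava}.

\section{Background on residue fields and the Verlinde category}
\label{sec:background}

Throughout, $\cT$ is a \emph{big tt-category with a model}: a rigidly-compactly generated tensor-triangulated category which is the homotopy category of a presentably symmetric monoidal stable $\infty$-category. We use the same letter for the latter, in which all group actions and homotopy limits are taken. We write $\cT^c$ for the compact objects and regard spectra as objects of~$\cT$ via the unit functor $\SH\to\cT$.

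\begin{Rec}
\label{rec:primes}
A \emph{homological prime} $\cB$ is a maximal Serre $\otimes$-ideal of finitely presented $\cT^c$-modules. Its homological residue field $\AB$ is the quotient of $\MT$ by the localizing subcategory generated by~$\cB$. By~\cite[\S\S\,2--3]{BKS}, the functor $\cT\to\AB$, $X\mapsto\bar X$, is homological and symmetric monoidal, every $\bar X$ is flat, and the $\bar X$ with $X$ compact generate~$\AB$. There is a morphism $\eta\colon\unit\to\EB$ in~$\cT$ such that $\bar\eta$ is an injective hull and
\begin{equation}
\label{eq:EB}
\Hom_{\cT}(X,\EB)\cong\Hom_{\AB}(\bar X,\bar E_{\cB})
\end{equation}
for every~$X\in\cT$. We call a morphism $f$ of~$\cT$ \emph{$\cB$-null} if $\bar f=0$.

The preimage of~$\cB$ under the unit functor is a homological prime of~$\SH^c$ by~\cite[\S\,5]{Bal20b}, and these are given by the Morava $K$-theories~\cite[\S\,5]{Bal20a}. So there are $p$ and $0\le n\le\infty$ such that a map of finite spectra is $\cB$-null if and only if it is zero in $K(p,n)$-homology. We say that $\cB$ has \emph{height~$n$ at~$p$}.
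\end{Rec}

\begin{Def}
Let $M$ be the Moore object, with exact triangle
\[
\unit\xto{p}\unit\xto{i}M\xto{j}\Sigma\unit.
\]
We call $\cB$ \emph{unramified at~$p$} if the morphism $p$ is $\cB$-null and the resulting exact sequence in~$\AB$
\begin{equation}
\label{eq:Moore}
0\to\bar\unit\to\bar M\to\overline{\Sigma\unit}\to0
\end{equation}
does not split.
\end{Def}

\begin{Rec}
A \emph{tensor category} over an algebraically closed field~$k$ is a $k$-linear rigid symmetric monoidal abelian category, with objects of finite length and $\End(\unit)=k$. It has \emph{moderate growth} if for each object~$V$ the length of~$V^{\otimes m}$ grows at most exponentially in~$m$. Tensor functors between such categories are $k$-linear, exact and symmetric monoidal, hence faithful.

Let $k$ have odd characteristic~$p$. The Verlinde category $\Ver_p$ is the semisimplification of the category of finite-dimensional $kC_p$-modules; see~\cite[\S\,3]{Ost}. It has simple objects $L_1=\unit,L_2,\dots,L_{p-1}$, and both the category and these objects are defined over~$\Fp$. The only invertible objects are $\unit$ and $\Pi:=L_{p-1}$. They span the subcategory $\sVec_k$ of super vector spaces, and $\Pi\otimes L_s\cong L_{p-s}$. We use three further facts.
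\begin{enumerate}
\item[(V1)]
We have $\Sym^p(L_s)=0$ for $2\le s\le p-1$, where $\Sym^p$ denotes the coinvariants of the symmetric group~$S_p$ on the $p$-th tensor power~\cite[\S\,2]{EOV}.
\item[(V2)]
For $s$ odd, the $kC_p$-module $\Hom(\unit,L_s^{\otimes p})$ is the sum of one Jordan block of size~$s$ and a free module~\cite[Example~3.8]{Ost}.
\item[(V3)]
A tensor category over~$k$ admits a tensor functor to~$\Ver_p$ if and only if it has moderate growth and is \emph{Frobenius exact}~\cite[Theorem~1.1]{CEO}. The latter means that its Frobenius functor is exact. That functor is additive, so semisimple categories are Frobenius exact.
\end{enumerate}
\end{Rec}

\begin{Def}
Let $\cV$ be a tensor category. We say that a functor $F\colon\cT^c\to\cV$ \emph{detects}~$\cB$ if it is symmetric monoidal and homological, and the morphisms it kills are exactly the $\cB$-null ones.
\end{Def}

\begin{Lem}
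\label{lem:setup}
Let $F\colon\cT^c\to\cV$ detect~$\cB$, with $\cV$ semisimple, and put $\cF=\Ind\cV$. Then $\cF$ is a tt-field and $F$ extends to a tt-functor $F\colon\cT\to\cF$ with a right adjoint~$U$. We have $F(X)=\bar F(\bar X)$ for a faithful exact monoidal functor $\bar F\colon\AB\to\cF$. If $\cV$ is $\Ver_p$ or~$\sVec_k$, with $p$ odd, then $F(\Sigma\unit)\cong\Pi$.
\end{Lem}

\begin{proof}
The semisimple category $\cF$ is triangulated, with suspension $-\otimes F(\Sigma\unit)$ and with the long exact sequences as exact triangles. It is a tt-field. Since $F$ is homological, its cocontinuous extension $\MT\to\cF$ is exact~\cite[\S\,2]{Kra}. This extension is symmetric monoidal for Day convolution. Composing with restricted Yoneda gives a coproduct-preserving tt-functor, which has a right adjoint by Brown representability. Every finitely presented $\cT^c$-module is the image of a morphism of~$\cT^c$, so the homological prime attached to~$F$ in~\cite[Lemma~2.2]{BC} is~$\cB$. That lemma provides~$\bar F$. Finally, $F(\Sigma\unit)$ is invertible and the symmetry on its square is~$-1$.
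\end{proof}

\section{Points of finite height are unramified}
\label{sec:unramified}

In this section $p$ is any prime. For a finite group~$G$ we write
\[
N\colon\cT\to\Fun(BG,\cT),\qquad X\mapsto X^{\otimes G}
\]
for the tensor power indexed by~$G$, with $G$ permuting the factors. A morphism of $\Fun(BG,\cT)$ is called $\cB$-null if its underlying morphism is.

\begin{Lem}
\label{lem:norm}
If $f\colon X\to Y$ is $\cB$-null then $N(f)$ is a composite of $|G|$ morphisms in $\Fun(BG,\cT)$, each of which is $\cB$-null.
\end{Lem}

\begin{proof}
First note that the pushout-product of two $\cB$-null morphisms $g\colon X'\to Y'$ and $f\colon X\to Y$ is $\cB$-null. Indeed, it is the fibre of $Y'\otimes Y\to\cone(g)\otimes\cone(f)$. In~$\AB$ the latter is a tensor product of monomorphisms between flat objects, hence a monomorphism.

Let $\Phi$ be the decreasingly filtered object with $\Phi_a=Y$ for $a\le0$, with $\Phi_1=X$, and with $\Phi_a=0$ for $a\ge2$. The Day convolution power $\Phi^{\otimes G}$ is a filtered object with $G$-action, whose structure map from degree~$|G|$ to degree~$0$ is~$N(f)$. It suffices to show that for $W=\Phi^{\otimes m}$ the maps $W_{a+1}\to W_a$ are $\cB$-null for all $a\ge0$. This is clear for $m=0$. Suppose it holds for~$W$. We have
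\[
(W\otimes\Phi)_{a+1}=(W_a\otimes X)\amalg_{W_{a+1}\otimes X}(W_{a+1}\otimes Y),
\]
and the structure map factors as $(W\otimes\Phi)_{a+1}\to W_a\otimes Y\to(W\otimes\Phi)_a$. The first arrow is the pushout-product of $W_{a+1}\to W_a$ with~$f$, so it is $\cB$-null.
\end{proof}

For a finite free $G$-CW complex~$Z$ and $W\in\Fun(BG,\cT)$, write $W^Z$ for the object $\hom(Z_+,W)^{hG}$ of~$\cT$.

\begin{Lem}
\label{lem:skeleton}
Suppose that $\dim Z\le d$ and that $W\to W'$ is a composite of $d+1$ $\cB$-null morphisms in $\Fun(BG,\cT)$. Then $W^Z\to(W')^Z$ is $\cB$-null.
\end{Lem}

\begin{proof}
The skeleta of~$Z$ give a tower for~$W^Z$, natural in~$W$, whose $d+1$ layers are finite sums of desuspensions of the underlying object of~$W$. So $\overline{W^Z}$ has a natural filtration with $d+1$ graded pieces, on which every $\cB$-null morphism induces zero.
\end{proof}

We now apply $N$ to the degree~$p$ map of the sphere spectrum. The result is an endomorphism of the unit of $\Fun(BG,\SH)$, that is, a stable cohomotopy class of~$BG$.

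\begin{Lem}
\label{lem:theta}
Let $0<n<\infty$, $q=p^n$ and $G=(C_p)^n$. The image $\theta\in K(p,n)^0(BG)$ of $N(p)$ is non-zero on the $(2q-1)$-skeleton of~$BG$.
\end{Lem}

\begin{proof}
Write $p$ as the diagonal $\bbS\to\bbS^{\oplus p}$ followed by the fold map. Distributivity shows that $N(p)$ is the class of the $G$-set of maps $G\to\{1,\dots,p\}$. Hence
\[
\theta=\sum_{L\le G}m_L\cdot\tr_L^G(1),
\]
where $m_L$ counts the orbits with stabilizer~$L$. We have $m_G=p$, so this term vanishes. If $L$ has index~$p$ then $m_L=(p^p-p)/p\equiv-1$ modulo~$p$.

Let $\chi$ be a non-trivial complex character of~$G$, with Euler class~$e(\chi)$. By Quillen's formula~\cite[Proposition~4.2]{Qui}, the class $\tr_{\ker\chi}^G(1)$ is the series $[p](x)/x$ evaluated at~$e(\chi)$. In $K(p,n)$ this is $v_n\,e(\chi)^{q-1}$. If $L$ has index~$p^c$ then $G/L$ is a product of $c$ orbits of the form $G/\ker\chi$. So $\tr_L^G(1)$ has skeletal filtration at least $2c(q-1)$. For $c\ge2$ this is at least~$2q$, and these terms vanish on the $(2q-1)$-skeleton.

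Each subgroup of index~$p$ is the kernel of $p-1$ characters, whose mod~$p$ Chern classes have the same $(q-1)$-st power. Let $x_1,\dots,x_n\in\rmH^2(BG;\Fp)$ be the Chern classes of a basis of characters; they are algebraically independent. In the Atiyah--Hirzebruch spectral sequence of the skeleton, $\theta$ is therefore represented in filtration $2q-2$ by
\[
v_n\sum_{a\in\Fp^n}(a_1x_1+\dots+a_nx_n)^{q-1}.
\]
By Lucas's theorem, the coefficient of $\prod_l x_l^{(p-1)p^{l-1}}$ in this sum is
\[
\sum_{a\in\Fp^n}\prod_{l=1}^n a_l^{p-1}=(p-1)^n\neq0.
\]
Restriction to the $(2q-1)$-skeleton is injective on~$\rmH^{2q-2}$, so the representative is non-zero. It is not a boundary, since all differentials have length at least $2q-1$.
\end{proof}

\begin{Thm}
\label{thm:unramified}
Let $\cB$ have height $0<n<\infty$ at~$p$. Then $p\colon\unit\to\unit$ is not a composite of two $\cB$-null morphisms of~$\cT$, and $\cB$ is unramified at~$p$.
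\end{Thm}

\begin{proof}
Take $G$ and $q$ as in Lemma~\ref{lem:theta}, and let $Z$ be the $(2q-1)$-skeleton of a model of~$EG$ with finite skeleta. Suppose that $p$ is a composite of two $\cB$-null morphisms. By Lemma~\ref{lem:norm}, $N(p)$ is a composite of $2q$ such. By Lemma~\ref{lem:skeleton}, it induces a $\cB$-null endomorphism of~$\unit^Z$. This is a self-map of a finite spectrum, the dual of~$(Z/G)_+$. So it is zero in $K(p,n)$-homology. But there it is multiplication by~$\theta$ on $K(p,n)^*(Z/G)$, which contradicts Lemma~\ref{lem:theta}.

The morphism $p$ is $\cB$-null since $n>0$. Suppose that~\eqref{eq:Moore} splits. By~\eqref{eq:EB} there is then $\rho\colon M\to\EB$ with $\rho\,i=\eta$ and such that $\bar\rho$ factors through~$\bar\eta$. Complete it to a morphism of exact triangles
\[
\begin{array}{ccccccc}
\unit&\xto{\ p\ }&\unit&\xto{\ i\ }&M&\xto{\ j\ }&\Sigma\unit\\
\downarrow{\scriptstyle\alpha}&&\|&&\downarrow{\scriptstyle\rho}&&\downarrow{\scriptstyle\Sigma\alpha}\\
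W&\xto{\ \xi\ }&\unit&\xto{\ \eta\ }&\EB&\xto{\ \zeta\ }&\Sigma W.
\end{array}
\]
We have $\bar\xi=0$ because $\bar\eta$ is a monomorphism. Also $\overline{\Sigma\alpha}\circ\bar\jmath=\bar\zeta\circ\bar\rho=0$ and $\bar\jmath$ is an epimorphism, so $\bar\alpha=0$. Then $p=\xi\,\alpha$ contradicts the first part.
\end{proof}

\section{Bocksteins and cyclic powers}
\label{sec:Bockstein}

In this section $p$ is odd and $F\colon\cT^c\to\Ver_p$ detects a homological prime~$\cB$ which is unramified at~$p$. The height of~$\cB$ plays no role.

With the notation of Lemma~\ref{lem:setup}, put $R=U(\unit)$ and $O=F(R)$, and let $\epsilon\colon O\to\unit$ be the counit. Thus $R$ and $\Sigma R$ represent $\Hom(F(-),\unit)$ and $\Hom(F(-),\Pi)$. By duality, for compact~$Y$ we have natural isomorphisms
\begin{equation}
\label{eq:homology}
\pi_a\map(\unit,R\otimes Y)\cong\Hom(\Pi^{\otimes a},F(Y)),
\end{equation}
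where $\map$ denotes the mapping spectrum in~$\cT$.

The exact sequence $0\to\unit\to F(M)\to\Pi\to0$ splits uniquely in~$\Ver_p$. Let $r\colon F(M)\to\unit$ be the retraction and $t\colon\Pi\to F(M)$ the section. Let $m\colon R\otimes M\to R$ be adjoint to $\epsilon\otimes r$. It is a retraction of $R\otimes i$ and therefore gives a decomposition
\begin{equation}
\label{eq:split}
(m,R\otimes j)\colon R\otimes M\xto{\ \sim\ }R\oplus\Sigma R.
\end{equation}
For $Q\colon R\to\Sigma R$, we write $d(Q)\colon\Sigma R\to\Sigma R$ for the corresponding component of
\[
Q\otimes M\colon R\oplus\Sigma R\to\Sigma R\oplus\Sigma^2R.
\]
This is Toda's derivation~\cite{Tod}. The next lemma says that $R$ has a Bockstein.

\begin{Lem}
\label{lem:Bockstein}
There exists $Q\colon R\to\Sigma R$ such that $d(Q)$ is invertible.
\end{Lem}

\begin{proof}
Put $\tau=F(m)\circ(O\otimes t)\colon O\otimes\Pi\to O$. We have $\epsilon\,\tau=0$ since $rt=0$. The morphism $m\circ(m\otimes M)$ is adjoint to $\epsilon\otimes r\otimes r$, so it is invariant under the symmetry of $M\otimes M$. That symmetry changes the sign of $t\otimes t$. Hence $\tau\circ(\tau\otimes\Pi)=0$, and we regard $\tau$ as an odd differential on~$O$. We claim that its homology~$C$ vanishes.

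Let $m_1,m_2\colon R\otimes R\otimes M\to R\otimes R$ be given by~$m$ on the first and second factor, and let $\tau_1,\tau_2$ be the corresponding odd differentials on $O\otimes O$. They anticommute. Since $m_1$ and $m_2$ agree on $R\otimes R$, we can write
\[
m_1-m_2=D\circ(R\otimes R\otimes j)
\]
for some $D\colon\Sigma(R\otimes R)\to R\otimes R$. Then $F(D)=\tau_1-\tau_2$. This is a differential whose homology is $C\otimes C$ by the K\"unneth formula, and $\tau_1$ induces zero on that homology. Now $\bar F$ is faithful and exact. So $\bar D$ is a differential in~$\AB$, its homology $C'$ satisfies $\bar F(C')\cong C\otimes C$, and $\bar m_1$ induces a morphism
\[
\mu\colon C'\otimes\bar M\to C'\qquad\text{with}\qquad\bar F(\mu)=\id\otimes r.
\]
Suppose that $C\ne0$. Then $C'\neq0$ and there is a non-zero $g\colon\bar Y\to C'$ with $Y$ compact. Let $\phi\colon\bar M\to\bar Y^\vee\otimes C'$ be the mate of $\mu\circ(g\otimes\bar M)$. Then $\bar F(\phi)$ is the composite of~$r$ with a non-zero morphism out of the simple object~$\unit$. Hence $\bar F(\ker\phi)=\ker r$, and $\ker\phi$ maps isomorphically to~$\overline{\Sigma\unit}$. This splits~\eqref{eq:Moore}, contrary to our assumption. The claim follows.

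Consequently $\epsilon\otimes\Pi$ vanishes on the kernel of~$\tau$, which is the image of $\tau\otimes\Pi$. By semisimplicity there is $\beta\colon O\to\Pi$ with $\beta\,\tau=\epsilon\otimes\Pi$. Let $Q\colon R\to\Sigma R$ correspond to~$\beta$. The functor $F$ sends the inclusion $\Sigma R\to R\otimes M$ of~\eqref{eq:split} to
\[
O\otimes t-(O\otimes F(i))\circ\tau,
\]
and $\Sigma m\circ(Q\otimes M)$ corresponds to $\beta\otimes r$. So $d(Q)$ corresponds to $-\beta\,\tau=-\epsilon\otimes\Pi$, which means that $d(Q)=-\id$.
\end{proof}

Fix a generator $\sigma$ of~$C_p$ and put $\nu=\sigma-1$. Write $J_s=\Fp[\nu]/\nu^s$ for the Jordan block of size~$s$. The following fact is classical.

\begin{Lem}
\label{lem:Jordan}
Let $\tilde P$ be a $(\bbZ/p^2)C_p$-module such that multiplication by~$p$ induces an isomorphism from $P=\tilde P/p\tilde P$ to~$p\tilde P$. Then $P$ has no direct summand $J_s$ with $2\le s\le p-2$.
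\end{Lem}

\begin{proof}
Expanding $(1+\nu)^p=1$ gives $\nu^p=-p\,\nu w$, for a polynomial $w\in\bbZ[\nu]$ with constant term~$1$. Let $x$ generate such a summand and let $\tilde x\in\tilde P$ lift it. Then $\nu^s\tilde x=p\tilde z$ for some~$\tilde z$, with image $z\in P$. So $p\,(\nu^{p-s}\tilde z+\nu w\tilde x)=0$, and therefore $\nu wx=-\nu^{p-s}z$ in~$P$. Projecting to the summand gives $\nu x\in\nu^2J_s$, which is false for $s\ge2$.
\end{proof}

An additive map between $C_p$-modules is a \emph{transfer} if it equals $\sum_{a=0}^{p-1}\sigma^a\gamma\sigma^{-a}$ for some additive map~$\gamma$. If $A$ is a spectrum whose homotopy groups are killed by~$p$, we put $\tilde\pi A=\pi_1(A\otimes\bbS/p)$. There is a natural exact sequence
\begin{equation}
\label{eq:UCT}
0\to\pi_1A\to\tilde\pi A\to\pi_0A\to0.
\end{equation}

\begin{Lem}
\label{lem:lift}
Let $f\colon A\to A'$ be a map of spectra with $C_p$-action, whose homotopy groups are killed by~$p$. Suppose given $C_p$-equivariant splittings of~\eqref{eq:UCT} for $A$ and~$A'$, and write
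\[
\tilde\pi f=\begin{pmatrix}\pi_1f&\delta\\0&\pi_0f\end{pmatrix}.
\]
Suppose that $\pi_0f$ and $\pi_1f$ are transfers and that $\delta\colon\pi_0A\to\pi_1A'$ is an isomorphism. Then $\pi_0A$ has no direct summand $J_s$ with $2\le s\le p-2$.
\end{Lem}

\begin{proof}
Truncating does not change~\eqref{eq:UCT}, so we may assume that $A$ and $A'$ have homotopy only in degrees $0$ and~$1$. As $p$ is odd, their $k$-invariants vanish and their underlying spectra are sums of Eilenberg--Mac\,Lane spectra. For $\Fp$-vector spaces $P$ and~$P'$ we have
\[
[\rmH P,\Sigma\rmH P']\cong\Ext^1_{\bbZ}(P,P')\cong\Hom(P,P'),
\]
where an extension is sent to the map induced by multiplication by~$p$. Up to sign this is also the effect on~$\tilde\pi$. Hence $\tilde\pi$ identifies the homotopy classes of non-equivariant maps $A\to A'$ with the homomorphisms $\tilde\pi A\to\tilde\pi A'$ that send $\pi_1A$ into~$\pi_1A'$.

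Write $\pi_af$ as the transfer of~$\gamma_a$, for $a=0,1$. Choose a non-equivariant map $\gamma\colon A\to A'$ such that $\tilde\pi\gamma$ is the diagonal matrix with entries $\gamma_1$ and~$\gamma_0$. Its image under the transfer $\map(A,A')\to\map(A,A')^{hC_p}$ is an equivariant map $\tr(\gamma)$ with underlying class $\sum_a\sigma^a\gamma\sigma^{-a}$. Put $f'=f-\tr(\gamma)$. Because the splittings are equivariant,
\[
\tilde\pi f'=\begin{pmatrix}0&\delta\\0&0\end{pmatrix}.
\]
Let $\tilde P$ be $\pi_0$ of the fibre of~$f'$. It sits in an exact sequence of $C_p$-modules
\[
0\to\pi_1A'\to\tilde P\to\pi_0A\to0,
\]
in which multiplication by~$p$ induces $\pm\delta$ by the first paragraph. Thus $p\tilde P=\pi_1A'$ and $\tilde P/p\tilde P=\pi_0A$, and Lemma~\ref{lem:Jordan} applies.
\end{proof}

To verify the hypothesis on transfers, we use the whole symmetric group.

\begin{Lem}
\label{lem:transfer}
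Let $V\in\Ver_p$. Every additive $S_p$-equivariant map between $\Hom(\unit,V^{\otimes p})$ and $\Hom(\Pi,V^{\otimes p})$, in either direction, is a transfer for~$C_p$.
\end{Lem}

\begin{proof}
Call an $S_p$-module \emph{good} if its $S_p$-invariants lie in the image of $\sum_a\sigma^a$. Products and direct summands of good modules are good. Denoting the source and target by $P$ and~$P'$, we must show that $\Hom_{\Fp}(P,P')$ is good.

Decompose $W=V\otimes V^\vee$ into simple objects $W_1,\dots,W_l$. Then
\[
\Hom(W^{\otimes p},\Pi)=\bigoplus_{(a_1,\dots,a_p)}\Hom(W_{a_1}\otimes\dots\otimes W_{a_p},\Pi).
\]
The group $C_p$ permutes the non-constant tuples freely, so their sum is good. For a constant tuple the $S_p$-invariants are $\Hom(\Sym^pW_a,\Pi)$. This vanishes by~(V1) if $W_a\not\cong\unit$, and because $\Pi\not\cong\unit$ otherwise. Thus
\[
\Hom(\Pi\otimes V^{\otimes p},V^{\otimes p})\cong\Hom(W^{\otimes p},\Pi)
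\]
is good. The isotypic decomposition of~$V^{\otimes p}$ exhibits $\Hom_k(P,P')$ as an equivariant direct summand of this module, so it is good too. Finally, $P$ is defined over~$\Fp$ because $V$ is. So $k\otimes_{\Fp}P$ is a direct sum of copies of~$P$ as a $kS_p$-module, and $\Hom_{\Fp}(P,P')$ is a product of copies of $\Hom_k(P,P')$.
\end{proof}

\begin{Thm}
\label{thm:super}
Let $p$ be odd and let $F\colon\cT^c\to\Ver_p$ detect a homological prime which is unramified at~$p$. Then $F$ takes values in~$\sVec_k$.
\end{Thm}

\begin{proof}
Suppose that $X$ is compact and that $V=F(X)$ has a summand $L_s$ with $2\le s\le p-2$. Replacing $X$ by~$\Sigma X$ replaces $s$ by $p-s$, so we may assume that $s$ is odd. The Bockstein~$Q$ of Lemma~\ref{lem:Bockstein} induces a map of spectra with $S_p$-action
\[
f\colon A=\map(\unit,R\otimes X^{\otimes p})\longrightarrow A'=\map(\unit,\Sigma R\otimes X^{\otimes p}).
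\]
By~\eqref{eq:homology} and since $F$ is symmetric monoidal, $\pi_0f$ and $\pi_1f$ are additive $S_p$-equivariant maps between $\Hom(\unit,V^{\otimes p})$ and $\Hom(\Pi,V^{\otimes p})$. They are transfers by Lemma~\ref{lem:transfer}. The decomposition~\eqref{eq:split} splits~\eqref{eq:UCT} for $A$ and~$A'$, and does so equivariantly since it does not involve the factor~$X^{\otimes p}$. For these splittings $\delta$ is induced by~$d(Q)$, so it is invertible.

By Lemma~\ref{lem:lift}, the module $\pi_0A=\Hom(\unit,V^{\otimes p})$ has no summand~$J_s$. However, its direct summand $\Hom(\unit,L_s^{\otimes p})$ has one by~(V2). This is a contradiction.
\end{proof}

\section{Residue fields as Morava $K$-theories}
\label{sec:Morava}

The category $\Ind\sVec_k$ is the tt-field of graded modules over $k[u^{\pm1}]$, with $u$ in degree two. A functor $\cT^c\to\sVec_k$ that detects~$\cB$ thus extends, by Lemma~\ref{lem:setup}, to a Morava $K$-theory in the sense of the introduction.

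\begin{Thm}
\label{thm:main}
Let $\cT$ be a big tt-category with a model and let $\cB$ be a homological prime of height $0<n<\infty$ at an odd prime~$p$. For an algebraically closed field~$k$, the following are equivalent.
\begin{enumerate}
\item[(a)]
$\cB$ is detected by a functor to~$\sVec_k$.
\item[(b)]
$\cB$ is detected by a functor to a semisimple tensor category of moderate growth over~$k$.
\item[(c)]
$\cB$ is detected by a functor to a Frobenius exact tensor category of moderate growth over~$k$.
\end{enumerate}
Moreover, for every functor $F\colon\cT^c\to\cV$ as in~{\rm(c)}, the tensor subcategory of~$\cV$ formed by the subquotients of the objects $F(X)$ admits a tensor functor to~$\sVec_k$.
\end{Thm}

\begin{proof}
Clearly (a) implies~(b) and (b) implies~(c). Let $F\colon\cT^c\to\cV$ be as in~(c). The morphism $p$ is $\cB$-null, so $k$ has characteristic~$p$. By~(V3) there is a tensor functor $\omega\colon\cV\to\Ver_p$. It is faithful and exact, so $\omega F$ detects~$\cB$. By Theorem~\ref{thm:unramified} the prime $\cB$ is unramified, and by Theorem~\ref{thm:super} the functor $\omega F$ takes values in~$\sVec_k$. This proves~(a). It also proves the last statement, since $\sVec_k$ is closed under subquotients in~$\Ver_p$.
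\end{proof}

\begin{Cor}
\label{cor:BC}
Under the equivalent conditions of Theorem~\ref{thm:main}, there is a commutative ring $K$ in the homotopy category~$\cT$ such that $\pi_*K=k[u^{\pm1}]$ and $K\otimes X$ is a coproduct of suspensions of~$K$ for every $X\in\cT$. The pure-injective $\EB$ is a direct summand of~$K$, and $\AB$ is equivalent to the category of comodules for a comonad on graded $k[u^{\pm1}]$-modules.
\end{Cor}

\begin{proof}
Let $F$ be as in~(a), with right adjoint~$U$, and put $K=U(\unit)$. It is a commutative ring because $U$ is lax symmetric monoidal, and $\pi_*K=k[u^{\pm1}]$ by adjunction. Since $F$ preserves compact objects, $U$ preserves coproducts. The projection formula $K\otimes X\cong UF(X)$ then gives the freeness. The remaining assertions are~\cite[Theorems~3.1 and~4.2]{BC}, the comonad being~$FU$.
\end{proof}

The next consequence does not mention homological primes. It applies for instance to a category that is linear over Morava $E$-theory, reduced modulo the maximal ideal. The simple objects of the reduction are not assumed to lift to~$\cT$.

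\begin{Cor}
Let $p$ be odd and $0<n<\infty$. Let $R$ be a commutative ring in the homotopy category~$\cT$ such that $\map(\unit,R)$ is a non-zero sum of suspensions of~$K(p,n)$. Let $\cV$ be the idempotent completion of the category of free $R$-modules $R\otimes X$ with $X\in\cT^c$. If $\cV$ is a semisimple tensor category of moderate growth over~$k$, for instance a fusion category, then it admits a tensor functor to~$\sVec_k$.
\end{Cor}

\begin{proof}
The functor $F=R\otimes-\colon\cT^c\to\cV$ is symmetric monoidal. We have $\Hom_{\cV}(FY,FX)=\Hom_{\cT}(Y,R\otimes X)$, and every object of~$\cV$ is a summand of some~$FY$. So $F$ is homological. It extends to a tt-functor to a tt-field as in the proof of Lemma~\ref{lem:setup}, and hence detects a homological prime by~\cite[Lemma~2.2]{BC}. A map of finite spectra is killed by~$F$ if and only if it vanishes after smashing with the ring spectrum $\map(\unit,R)$. So this prime has height~$n$, and the last statement of Theorem~\ref{thm:main} applies.
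\end{proof}

\begin{Exa}
\label{exa:infinite}
Finite height is necessary. Let $p\ge5$ and let $\cT$ be the derived category of $\Ind\Ver_p$. The functor $X\mapsto\bigoplus_a\rmH_a(X)\otimes\Pi^{\otimes a}$ from $\cT^c$ to~$\Ver_p$ detects a homological prime of infinite height, for which condition~(b) of Theorem~\ref{thm:main} holds. A functor as in~(a) would restrict to an additive monoidal functor from $\Ver_p$ to vector spaces. There is none, since the Frobenius--Perron dimension $2\cos(\pi/p)$ of~$L_2$ is not an integer.
\end{Exa}

\begin{Rem}
\label{rem:open}
It is natural to ask whether, at odd primes, a point of finite height has a Morava $K$-theory whenever the finitely presented objects of~$\AB$ have finite length and moderate growth. Theorem~\ref{thm:main} leaves two possible obstructions. These objects might not all be dualizable, as happens for the stable module category of~$C_p$ at infinite height. Or they might form a tensor category which is not Frobenius exact. Such categories are conjectured in~\cite{BEO} to map to the higher Verlinde categories, and this is proved for finite ones in~\cite{CF}. Theorem~\ref{thm:unramified} holds in both situations, but the arguments of Section~\ref{sec:Bockstein} do not cover them.
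\end{Rem}

\end{document}
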